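# Pivot Approximations for Cluster Deletion: A Shorter Proof by Charging

Claude

*Autonomous unpublished manuscript*

## Abstract

Cluster deletion asks for the fewest edges whose removal leaves a disjoint union of cliques. Balmaseda, Xu, Cao, and Veldt proved that two pivoting algorithms, one built on edge-disjoint open wedges and the other on a linear program, are 3-approximations under each of three pivot strategies. We give a shorter proof of all six guarantees. Nodes pay for their weak edges, the payments cover the cost of the clustering, and no open wedge collects more than three units. The argument for the linear program reduces to checking that one vector is feasible. It does not use half-integrality, so it applies to every optimal solution and, with a proportional loss, to approximate ones.

## 1 Introduction

Cluster Deletion is the problem of splitting the nodes of a graph into cliques so that as few edges as possible run between them. It originates in the analysis of gene expression data (Ben-Dor et al., 1999) and is NP-hard (Shamir et al., 2004). It is the variant of correlation clustering (Bansal et al., 2004) in which edges may be removed but never added.

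This paper concerns two approximation algorithms with a common plan: label some edges *weak*, set them aside, and repeatedly cluster a *pivot* node with its remaining neighbors. We leave the algorithms unchanged and simplify their analysis.

**Previous work.** Rounding the canonical linear program (LP) for the problem has given approximation factors of 4 (Charikar et al., 2005), 3 (van Zuylen and Williamson, 2009), and 2 (Veldt et al., 2018). Veldt (2022) introduced the two cheaper algorithms studied here and proved a factor of 4 for each. *MatchFlipPivot* takes its weak edges from a maximal set of edge-disjoint open wedges. *STC-LP-round* takes them from the LP relaxation of strong triadic closure (STC) labeling. The main result of Balmaseda et al. (2024, Theorems 3.2 and 3.4) is that both are 3-approximations, whether pivots are chosen by maximum degree, by a ratio rule, or at random.

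Among later results, Veldt (2025) extended randomized MatchFlipPivot to correlation clustering with cannot-link constraints, using a covering LP in the analysis. Adriaens and Tatti (2026) gave a modified pivot procedure that rounds a cover of bad triangles with a loss of $3/2$. Cao and Xu (2026a) ruled out factors below 2 for Cluster Deletion under the Unique Games Conjecture. They also described a linear-time randomized 2-approximation based on recursive splitting (Cao and Xu, 2026b). That is a different algorithm, and its guarantee does not transfer to the two considered here.

**Motivating questions.** The proof of Balmaseda et al. treats its cases by different means. Maximum-degree pivots are handled by a local count, and the other two strategies by double counting open wedges in an auxiliary graph. Each algorithm then has its own cost calculation. The one for the LP is the longest. It invokes the half-integrality theorem of Nemhauser and Trotter (1975), uses an exchange argument to show that at most half of the edges of value $1/2$ survive, and tracks the edges of values $0$, $1/2$, and $1$ separately. It is natural to ask how much of this is needed, and whether the factor 3 has the same cause in both algorithms.

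**Our contributions.** We assign a charge of 0, 1, or 2 to each edge and show that an open wedge carries at most $2+1$. This is the source of both factors of 3.

- We prove that in each round the cost exceeds the charge by a sum of degree differences. This one formula handles all three pivot strategies, with no counting of wedges in the auxiliary graph.
- We bound the charge of STC-LP-round by observing that $4x-c$ is feasible for the LP, where $x$ is the LP solution and $c$ is the vector of charges. This replaces half-integrality, the exchange argument, and the accounting by edge value.
- The same proof shows that any $(1+\varepsilon)$-approximate LP solution rounds to a $(3+4\varepsilon)$-approximate clustering.

Several ingredients are inherited. Paying for pivot steps from budgets on edges goes back to Ailon et al. (2008) and van Zuylen and Williamson (2009). Our Lemma 3.1 is a reformulation of the pivoting lemma of Balmaseda et al. with a different proof, although comparing a node's degree with the pivot's is their idea. Our proof for MatchFlipPivot is their count, regrouped by wedge. They also test the LP optimum against a second feasible vector, and our choice of that vector is the main saving. No proof below relies on an outside result.

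## 2 Preliminaries and Related Work

Throughout, $G=(V,E)$ is a simple undirected graph. For a vector $z$ indexed by $E$ we write $z(E)=\sum_{e\in E}z_e$. An *open wedge* is a pair of distinct edges $\{ik,jk\}$ with $ij\notin E$, and $\mathcal W$ denotes the set of all open wedges of $G$.

### 2.1 Cluster Deletion

A partition of $V$ into clusters is *feasible* if each cluster is a clique of $G$. An edge is *kept* if its endpoints share a cluster and *deleted* otherwise. The *cost* of the partition is the number of deleted edges, and $\mathrm{OPT}$ is the least cost of a feasible partition.

Keeping both edges of an open wedge would put two nonadjacent nodes in one cluster. Hence every feasible partition deletes an edge of every open wedge.

### 2.2 Strong Triadic Closure Labeling

An *STC labeling* (Sintos and Tsaparas, 2014) is a set $E_W\subseteq E$ that contains an edge of every open wedge. Its edges are *weak* and all others are *strong*. We use two standard constructions, each of which comes with a lower bound on $\mathrm{OPT}$.

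**Disjoint wedges.** Let $W\subseteq\mathcal W$ be a maximal set of edge-disjoint open wedges. By maximality, the edges of these wedges form an STC labeling. A feasible partition deletes a different edge from each wedge of $W$, so $|W|\le\mathrm{OPT}$.

**The STC LP.** Define

$$
\mathrm{LP}=\min\bigl\{\,x(E)\;:\;x\ge0,\quad x_e+x_f\ge1\ \text{ for all }\{e,f\}\in\mathcal W\,\bigr\}. \tag{1}
$$

The variables have no upper bounds. For any feasible $x$, the edges with $x_e\ge1/2$ form an STC labeling. The indicator vector of the edges deleted by a feasible partition satisfies the constraints, so $\mathrm{LP}\le\mathrm{OPT}$.

### 2.3 Pivoting on Strong Edges

Given an STC labeling, let $\hat G=(V,E\setminus E_W)$ be the graph of strong edges. The Pivot procedure of Ailon et al. (2008) clusters it in rounds.

> **Algorithm 1.** Pivot$(\hat G)$
>
> Start with $V'=V$, and repeat until $V'$ is empty:
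> 1. Choose a pivot $k\in V'$.
> 2. Output the cluster $C_k$ consisting of $k$ and its neighbors in $G'=\hat G[V']$.
> 3. Remove $C_k$ from $V'$.

Within a round, $V'$ and $G'$ refer to their values at the start of that round, and $d_u$ is the degree of $u$ in $G'$. In particular, $|C_k|=d_k+1$. Let $B_k$ be the set of edges of $G'$ with exactly one endpoint in $C_k$, and let $N_k$ be the set of pairs in $C_k$ that are nonadjacent in $G'$. The three strategies of Balmaseda et al. are as follows, with ties broken arbitrarily.

- **Strategy 1.** The pivot maximizes $d_k$.
- **Strategy 2.** The pivot minimizes $|B_k|/|N_k|$, where $0/0=0$ and $b/0=\infty$ for $b>0$.
- **Strategy 3.** The pivot is uniformly random in $V'$.

**Observation 2.1** (Veldt, 2022). *Whichever pivots are chosen, Algorithm 1 returns a feasible partition of $G$.*

*Proof.* If $i$ and $j$ are distinct nodes of $C_k\setminus\{k\}$, then $ik$ and $jk$ are both strong. They cannot form an open wedge, so $ij\in E$. ∎

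## 3 Simplified Approximation Analysis

Fix an STC labeling and a run of Algorithm 1. Define the *charge* of an edge $e$ by

$$
c_e=\begin{cases}
0&\text{if $e$ is strong,}\\
1&\text{if $e$ is weak and deleted,}\\
2&\text{if $e$ is weak and kept.}
\end{cases}
$$

The output is feasible, so it deletes an edge of every open wedge. Therefore, in every run,

$$
c_e+c_f\le3\qquad\text{for all }\{e,f\}\in\mathcal W. \tag{2}
$$

We first show that the total charge covers the cost. Both approximation guarantees then follow from (2).

### 3.1 Charging Lemma

**Lemma 3.1.** *For any STC labeling, Algorithm 1 satisfies $\mathrm{cost}\le c(E)$ under Strategy 1 or 2, and $\mathbb E[\mathrm{cost}]=\mathbb E[c(E)]$ under Strategy 3.*

*Proof.* In a round with pivot $k$, let $w_u$ be the number of weak edges joining $u$ to $V'$. Let each $u\in C_k$ pay one unit to each of these $w_u$ edges. Over the whole run, a kept weak edge is paid by both endpoints, and a deleted one only by the endpoint clustered first. The payments thus total $c(E)$.

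A node $u\in C_k$ has $w_u+d_u$ neighbors in $G[V']$, and exactly $d_k$ of them lie in the clique $C_k$. So $u$ loses $w_u+d_u-d_k$ edges in this round while paying $w_u$. Each deleted edge is counted once in this way, at the endpoint clustered first. Hence $\mathrm{cost}-c(E)$ is the sum, over all rounds, of

$$
\delta_k=\sum_{u\in C_k}(d_u-d_k).
$$

*Strategy 1.* No term of $\delta_k$ is positive, so $\delta_k\le0$.

*Strategy 2.* Adding up the degrees in $C_k$ gives $|C_k|\,d_k-2|N_k|+|B_k|$, so $\delta_k=|B_k|-2|N_k|$. Thus $\delta_k\le0$ exactly when the ratio of $k$ is at most 2. This holds for a node of maximum degree, and therefore for a node of minimum ratio.

*Strategy 3.* An edge $uv$ of $G'$ contributes $d_u-d_v$ to $\delta_v$ and $d_v-d_u$ to $\delta_u$, so $\sum_{k\in V'}\delta_k=0$. Conditioned on the earlier rounds, $\delta_k$ therefore has mean zero. Summing over the at most $|V|$ rounds gives the claim. ∎

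### 3.2 Charging a Disjoint Open Wedge Set

> **Algorithm 2.** MatchFlipPivot$(G)$
> 1. Find a maximal set $W$ of edge-disjoint open wedges.
> 2. Let $E_W$ consist of the edges of these wedges.
> 3. Run Algorithm 1 on $(V,E\setminus E_W)$.

**Theorem 3.2** (Balmaseda et al., 2024, Theorem 3.2). *Algorithm 2 returns a feasible partition. Its cost is at most $3|W|\le3\,\mathrm{OPT}$ under Strategy 1 or 2, and its expected cost obeys the same bound under Strategy 3.*

*Proof.* Feasibility is Observation 2.1. The wedges of $W$ partition the weak edges, so (2) gives $c(E)\le3|W|$ in every run. Apply Lemma 3.1. ∎

Balmaseda et al. (2024, Theorem 3.3) show that the factor 3 is asymptotically tight for this algorithm.

### 3.3 Charging the STC LP Relaxation

> **Algorithm 3.** STC-LP-round$(G)$
> 1. Find an optimal solution $x$ of (1).
> 2. Let $E_W=\{e\in E: x_e\ge1/2\}$.
> 3. Run Algorithm 1 on $(V,E\setminus E_W)$.

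The version of Balmaseda et al. is the special case in which every $x_e$ lies in $\{0,1/2,1\}$. The following theorem therefore contains their Theorem 3.4.

**Theorem 3.3.** *Algorithm 3 returns a feasible partition. Its cost is at most $3\,\mathrm{LP}\le3\,\mathrm{OPT}$ under Strategy 1 or 2, and its expected cost obeys the same bound under Strategy 3.*

*Proof.* Feasibility is Observation 2.1. In every run, the vector $y=4x-c$ is feasible for (1). It is nonnegative, because $c_e>0$ implies $4x_e\ge2\ge c_e$. On each open wedge, (2) gives $y_e+y_f\ge4-3=1$. Hence $y(E)\ge\mathrm{LP}$, that is,

$$
c(E)\le4\,x(E)-\mathrm{LP}. \tag{3}
$$

Since $x(E)=\mathrm{LP}$, the right side equals $3\,\mathrm{LP}$. Apply Lemma 3.1. ∎

Inequality (3) holds for every feasible $x$. If Step 1 only finds a feasible solution with $x(E)\le(1+\varepsilon)\mathrm{LP}$, then Theorem 3.3 holds with $3+4\varepsilon$ in place of 3.

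## 4 Conclusion

The guarantees for MatchFlipPivot and STC-LP-round follow from the same two facts: the charges on weak edges cover the cost, and an open wedge carries at most three units. The pivot strategy enters only in the first fact, and the choice of lower bound only in how the second is applied. Our analysis does not affect the running-time results of Balmaseda et al., and it does not settle their question of whether STC-LP-round achieves a factor below 3. By Lemma 3.1, a better bound on $c(E)$ would be enough to answer it.
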